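\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath}
\newcommand\be{\begin{equation}}
\newcommand\ee{\end{equation}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bs}{\mathbf{s}}

\title{\bf Spin form factors of two coupled Ising models on a finite lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We calculate the spin form factors of the Baxter model, which consists of two
anisotropic Ising lattices coupled by a four-spin interaction. The circumference
of the cylinder is arbitrary, one lattice being periodic and the other
antiperiodic. For almost all couplings, every squared spin matrix element is
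expressed by a ratio of determinants built from two transfer matrix eigenvalues.
This takes the finite-lattice form factor expansion beyond free fermions and
gives the two-point function and the magnetic susceptibility. The main step is a
formula for the overlaps between eigenvectors of eight-vertex transfer matrices
with different twists.
\end{abstract}

\section{The model}
A product formula for the spin matrix elements of the anisotropic Ising model on
a finite periodic lattice was proposed by Bugrij and Lisovyy \cite{BL}. It was
proved in \cite{G,IL1} and extended in \cite{IL2} to the general homogeneous
$\mathbb{Z}_2$-symmetric free-fermion model. Below we solve the same problem for
an interacting system: the Ising lattice of \cite{BL} is coupled to a second
Ising lattice, so that the two together form the eight-vertex model
\cite{WKW,Baxter}.

The Ising spin is not local in the arrow variables of the vertex model, and it
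changes the boundary twist. Its matrix elements are therefore overlaps between
eigenvectors of two families of operators that do not commute with each other.
The known finite-size formulas for the eight-vertex model involve either two
states with the same twist \cite{NT,SZZ,KS} or an eigenstate and a boundary state
\cite{bdry}. For different twists, determinants are known in degenerate cases
where both families share a Bethe ansatz or a set of separated variables
\cite{Slavnov,GLR}. To our knowledge, no such formula was available in the
elliptic case. We obtain one without constructing the eigenvectors, by applying
the interpolation idea of Korepin and Izergin \cite{KI} to traces of products of
transfer matrices.

Place spins $\sigma=\pm1$ on the sites of an $M\times N$ square lattice and spins
$\mu=\pm1$ at the centres of its faces. The hamiltonian is given by
\be\label{H}
-\beta H=K_x\sum_{\rm hor}(\sigma\sigma'+\mu\mu')+K_y\sum_{\rm vert}(\sigma\sigma'+\mu\mu')
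+K_4\sum_{\times}\sigma\sigma'\mu\mu'.
\ee
The first two sums run over the horizontal and vertical bonds of both lattices,
and the third over the pairs of crossing bonds. All spins are periodic along the
$x$ axis. Along the $y$ axis, $\sigma$ is periodic and $\mu$ is antiperiodic. For
$K_4=0$ the spins $\mu$ decouple, and the spins $\sigma$ form exactly the model of
\cite{BL}.

Set $L=2N$ and number the spins of a zigzag column as
$$\nu_{2k+1}=\sigma(r_x,k),\qquad \nu_{2k+2}=\mu(r_x+\tfrac12,k+\tfrac12),$$
so that $\nu_{L+1}=\nu_1$ and $\nu_0=-\nu_L$. Let $U_j$ be the operator that
changes only $\nu_j$, with the weight
$$\exp\bigl(K_x\nu_j\nu_j'+K_y\nu_{j-1}\nu_{j+1}+K_4\nu_j\nu_j'\nu_{j-1}\nu_{j+1}\bigr).$$
The transfer matrix is
$$\cT=U_{\rm odd}U_{\rm even},\qquad U_{\rm odd}=U_1U_3\cdots U_{L-1},\qquad
U_{\rm even}=U_2U_4\cdots U_L.$$

It commutes with the reversal of all spins. Even states are functions $f(z)$ of
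the arrow variables $z_j=\nu_j\nu_{j+1}$, $j=1,\ldots,L$, and odd states have the
form $\nu_1f(z)$. We denote the Pauli matrices by $X,Y,Z$. Each of the two sectors
is then identified with the subspace of $(\mathbb{C}^2)^{\otimes L}$ on which
$\mathbf{Z}=Z_1\cdots Z_L$ equals $1$. The spin $\hat\sigma(0,0)=\nu_1$ becomes
the identity map from one sector to the other.

For $j\neq1$, the operator $U_j$ acts on the arrows $j-1,j$ by the matrix
$$V=\begin{pmatrix}a&0&0&d\\0&c&b&0\\0&b&c&0\\d&0&0&a\end{pmatrix},\qquad
\begin{array}{ll}a=e^{K_x+K_y+K_4},& b=e^{-K_x-K_y+K_4},\\[1mm]
c=e^{K_x-K_y-K_4},& d=e^{-K_x+K_y-K_4}.\end{array}$$
At the boundary we have $\nu_0\nu_2=-Z_LZ_1$, and the flip of $\nu_1$ acts as
$\pm X_LX_1$ according to the parity of the state. Hence
\be\label{U1}
U_1=X_1V_{L1}X_1\ \ \text{(even sector)},\qquad U_1=Y_1V_{L1}Y_1\ \ \text{(odd sector)}.
\ee
We thus have to compare the eigenvectors of two chains, twisted by $X$ and by $Y$.
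This is done in Sections 2--5 for inhomogeneous chains of any length $L$.

\section{Transfer matrix eigenvalues}
Let $\theta_1,\ldots,\theta_4$ be the Jacobi theta functions with quasiperiods $1$
and $\tau$. We write $\theta=\theta_1$ and $\Lambda=\mathbb{Z}+\tau\mathbb{Z}$.
Baxter's $R$-matrix is
$$R(u)=w_1+w_4\,X\otimes X+w_3\,Y\otimes Y+w_2\,Z\otimes Z,\qquad
w_k=\frac{\theta(\eta)\,\theta_k(u+\eta/2)}{2\,\theta_k(\eta/2)}.$$
It has the following standard properties \cite{Baxter}, where $P$ is the
permutation:
\be\label{R}
\begin{gathered}
R(0)=\theta(\eta)P,\qquad R(u)R(-u)=\theta(\eta+u)\theta(\eta-u),\\
Y_0R_{01}^{t_0}(u)Y_0=-R_{01}(-u-\eta),
\end{gathered}
\ee
\be\label{YB}
R_{12}(\xi_1-\xi_2)R_{02}(u-\xi_2)R_{01}(u-\xi_1)=R_{01}(u-\xi_1)R_{02}(u-\xi_2)R_{12}(\xi_1-\xi_2).
\ee
The shifts $u\to u+1$ and $u\to u+\tau$ conjugate $R(u)/\theta(u+\eta/2)$ by $Z$
and $X$ respectively, in either one of the two tensor factors. Define
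$$T(u)=R_{0L}(u-\xi_L)\cdots R_{01}(u-\xi_1),\qquad \varphi(u)=\prod_{j=1}^L\theta(u-\xi_j),$$
$$\bt(u)=\tr_0\,X_0T(u),\qquad \bs(u)=\tr_0\,Y_0T(u).$$
Each of $\bt(u)$, $\bs(u)$ is a commuting family. We denote their eigenvalues by
$t(u)$ and $s(u)$.

We say that a function has type $x$, $y$ or $z$ if the shifts of its argument by
$(1,\tau)$ multiply it by $(-1,1)$, $(-1,-1)$ or $(1,-1)$. Put $\omega_x=\tau/2$,
$\omega_y=(1+\tau)/2$, $\omega_z=1/2$. Recall that if $\Phi\not\equiv0$ is entire
and $\Phi(u)/\prod_{m=1}^n\theta(u-u_m)$ has type $\alpha$, then $\Phi$ has exactly
$n$ zeros modulo $\Lambda$, and
\be\label{zeros}
\text{sum of the zeros of }\Phi\;\equiv\;u_1+\ldots+u_n+\omega_\alpha\pmod\Lambda.
\ee

Let $\cH_\alpha$ be the space of entire functions $f$ for which
$f(u)/\varphi(u+\eta/2)$ has type $\alpha$. Then $t\in\cH_x$ and $s\in\cH_y$. These
spaces have dimension $L$, and one may take as their bases
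$$e_k(u)=\sum_{m\in\mathbb{Z}}\bigl(\pm(-1)^L\bigr)^m e^{i\pi\tau n^2/L+2\pi in(u-u_0)},\qquad
n=k+\tfrac{L+1}{2}+mL.$$
Here $k=1,\ldots,L$, $u_0=L^{-1}\sum_j\xi_j-\eta/2$, and the upper sign refers to
$\cH_x$.

For an entire function $\Phi$, let $[\Phi]\in\mathbb{C}^L$ be the column of its
values at $\xi_1,\ldots,\xi_L$. Near coinciding $\xi_j$ we use divided differences
instead, so that in the limit $[\Phi]$ consists of Taylor coefficients.
Inhomogeneities that are congruent modulo $\Lambda$ will be taken equal; this is
harmless because of the periodicity described in Section~5.

The first relation in (\ref{R}) gives, with $R_{jk}=R_{jk}(\xi_j-\xi_k)$,
\be\label{txi}
\bt(\xi_j)=\theta(\eta)\,R_{j,j-1}\cdots R_{j1}\,X_j\,R_{jL}\cdots R_{j,j+1}.
\ee
By the third relation, $\bt(\xi_j-\eta)$ is $(-1)^{L+1}$ times the same product
taken in the reverse order and with opposite arguments. Multiplying the two
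expressions, we find that every eigenvalue satisfies the $L$ quadratic equations
\be\label{quad}
q(t):=\bigl[\,t(u)t(u-\eta)+\varphi(u+\eta)\varphi(u-\eta)\,\bigr]=0.
\ee
The same equations hold for $s$. This description of the twisted spectrum is known
\cite{NT}. We derive the form of its completeness that will be needed.

Call the parameters \emph{admissible} if
\be\label{adm}
\xi_i-\xi_j-\eta\notin\Lambda,\qquad (L/2-k)\eta-\omega_\alpha\notin\Lambda
\ee
for all $i,j$ (including $i=j$), $k=0,\ldots,L$ and $\alpha=x,y$. The word
\emph{generic} will mean ``outside a countable union of hypersurfaces''. In
particular, no nonzero integer multiple of a generic $\eta$ lies in $\Lambda$.

For admissible parameters the system (\ref{quad}) has no solutions at infinity.
Indeed, $[f(u)f(u-\eta)]=0$ would give $L$ zeros of $f$ with the sum
$\sum_j\xi_j-k\eta$, and (\ref{zeros}) then forces $f=0$. So there are $2^L$
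solutions, counted with multiplicities.

Now let $\eta\to0$ at fixed distinct $\xi_j$. By (\ref{txi}), the operators
$\bt(\xi_j)/\varphi(\xi_j+\eta)$ tend to $X_j$, whose joint spectrum is simple.
For generic parameters there are thus $2^L$ distinct eigenvalues, and they exhaust
the solutions. By continuity, the solutions and the eigenvalues coincide, with
their algebraic multiplicities, for all admissible parameters.

In the spirit of \cite{MN}, introduce for $I\subset\{1,\ldots,L\}$ the products
\be\label{Pi}
\Pi_I(t)=\prod_{i\in I}t(\xi_i)\Big/\prod_{i,j\in I}\theta(\xi_i-\xi_j+\eta).
\ee
In the same limit they become, after rescaling, the eigenvalues of
$\prod_{i\in I}X_i$. Hence for generic parameters the $\Pi_I$ form a basis of the
functions on the set of solutions. All these statements also apply to $s$.

\section{Overlaps of eigenvectors}
Associate with $t\in\cH_x$ the $L\times L$ matrices $A_t$, $B_t$ whose $k$th
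columns are
$$\bigl[\,t(u)\,e_k(u-\eta)\,\bigr]\qquad\text{and}\qquad\bigl[\,t(u-\eta)\,e_k(u)\,\bigr].$$
Define $A_s$, $B_s$ in the same way from the basis of $\cH_y$. The determinant
$G_t=\det(A_t+B_t)$ is the jacobian of (\ref{quad}), so a solution is simple
precisely when $G_t\neq0$. Put
$$D(t,s)=\det\begin{pmatrix}A_t&B_s\\-B_t&A_s\end{pmatrix},\qquad W(t,s)=\frac{D(t,s)}{G_t\,G_s}.$$
The ratio $W$ depends neither on the bases nor on the coordinates used for
$[\Phi]$. On the solutions we have $t(\xi_j)\neq0$, and so $A_t$ is invertible by
(\ref{zeros}) and (\ref{adm}). We can therefore introduce $\Gamma_t=B_tA_t^{-1}$ and
$\Gamma_s=B_sA_s^{-1}$.

The main result is the following. \emph{Let the parameters be admissible, let $t$
and $s$ be simple eigenvalues of $\bt(u)$ and $\bs(u)$, and let $P_t$, $P_s$ be
their spectral projectors. Then}
\be\label{main}
\Tr P_tP_s=W(t,s)=\frac{\det(1+\Gamma_t\Gamma_s)}{\det(1+\Gamma_t)\,\det(1+\Gamma_s)}.
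\ee
The left hand side is the normalized squared overlap
$\langle t|s\rangle\langle s|t\rangle/(\langle t|t\rangle\langle s|s\rangle)$, and
the second equality is the Schur complement formula. For example, when $L=1$ both
matrices $\Gamma$ equal $1$, and we get the value $1/2$ expected for eigenvectors
of $X$ and $Y$.

Simple eigenvalues and their projectors are continuous in the parameters, so it is
enough to treat the generic case. For a polynomial $F$ on $\cH_x\oplus\cH_y$ define
$$\cA[F]=\sum_{t,s}F(t,s)\,\Tr P_tP_s,\qquad \cB[F]=\sum_{t,s}F(t,s)\,W(t,s).$$
We will show that $\cA=\cB$ by induction from $L-2$ to $L$. For $L=0$ we set
$t=s=0$ and $W=1$, and there is nothing to prove. For $L=1$ the argument below
makes no use of the induction hypothesis.

If $F=F_1(t)F_2(s)$, then $\cA[F]=\Tr F_1(\bt)F_2(\bs)$. Thus $\cA[F]$ is holomorphic
in the parameters wherever the coefficients of $F$ are. By (\ref{YB}), a
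permutation of the $\xi_j$ conjugates both families by the same matrix. Hence $\cA$
is symmetric in the $\xi_j$, as is $\cB$.

To study $\cB$ we use multidimensional residues. Let $q=(q_1,\ldots,q_L)$ be
polynomials in $c\in\mathbb{C}^L$ with finitely many common zeros, and let
$\Res_q[F]$ be the sum of the local residues of $F\,d^Lc/(q_1\cdots q_L)$. We need
three classical facts \cite[Chapter~5]{GH}.
\begin{itemize}
\item[(a)] A simple zero contributes the value of $F$ divided by the jacobian. When
an isolated zero is perturbed, the total contribution of the nearby zeros is
holomorphic in the parameters.
\item[(b)] If $q=Cq'$ with a polynomial matrix $C$, then
$\Res_q[F\det C]=\Res_{q'}[F]$.
\item[(c)] For quadrics without common zeros at infinity, $\Res_q[F]=0$ if
$\deg F<L$. If $\deg F=L$, the $q_k$ may be replaced by their leading forms.
\end{itemize}
By (a), $\cB[F]$ is the residue of $FD$ with respect to both systems $q(t)$ and
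$q(s)$. It is therefore holomorphic at all admissible points.

Let us compute $\cB[1]$. For any function $f$ write
$$f_k=f(\xi_k),\qquad \bar f_k=f(\xi_k-\eta).$$
The rows of the matrix defining $D$ are the following linear forms in
$(f,g)\in\cH_x\oplus\cH_y$:
\be\label{rows}
r_k=t_k\bar f_k+\bar s_kg_k,\qquad r_k'=s_k\bar g_k-\bar t_kf_k.
\ee
Their exterior product is
$$r_k\wedge r_k'=t_ks_k\,\bar f_k\wedge\bar g_k+\bar t_k\bar s_k\,f_k\wedge g_k
-t_k\bar t_k\,\bar f_k\wedge f_k+s_k\bar s_k\,g_k\wedge\bar g_k.$$
On the solutions, $t_k\bar t_k$ and $s_k\bar s_k$ are constants. A term of $D$ that
contains one of the last two summands thus has degree less than $L$ in $t$, and it
drops out by (c).

The remaining terms give $\sum_I\det C_I(t)\det C_I(s)$, where the $k$th row of
$C_I(t)$ is $\bar t_kf_k$ for $k\in I$ and $t_k\bar f_k$ for $k\notin I$. The matrix
$C_I(t)$ maps the column of coordinates of $t$ to the column of leading forms
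$t_k\bar t_k$. By (b) and (c), $\Res_q[\det C_I]=1$. Consequently
\be\label{norm}
\cB[1]=2^L=\cA[1].
\ee

\section{Recurrence relation}
We now approach a hyperplane on which the first condition in (\ref{adm}) fails. By
symmetry, we may take
$$\xi_1=\xi_2-\eta+\varepsilon,\qquad\varepsilon\to0,$$
with all other parameters generic. At $\varepsilon=0$ put
$\psi(u)=\theta(u-\xi_2)\theta(u-\xi_1+\eta)$, and mark by a tilde the objects of the
chain with the inhomogeneities $\xi_3,\ldots,\xi_L$. Multiplication by $\psi$
identifies $\tilde\cH_\alpha$ with the subspace $\bar f_1=f_2=0$ of $\cH_\alpha$. Since
$$\varphi(u+\eta)\varphi(u-\eta)=\psi(u)\psi(u-\eta)\,\tilde\varphi(u+\eta)\tilde\varphi(u-\eta),$$
the equations $q_3=\ldots=q_L=0$ for $t=\psi\tilde t$ are the equations (\ref{quad})
for $\tilde t$. We write $\tilde F(\tilde t,\tilde s)=F(\psi\tilde t,\psi\tilde s)$.

We claim that $\cB$ is holomorphic at $\varepsilon=0$, and that at this point
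\be\label{rec}
\cA[F]=\tilde\cA[\tilde F],\qquad \cB[F]=\tilde\cB[\tilde F]
\ee
for every polynomial $F$ divisible by $t_1$ or by $s_1$.

Consider $\cA$ first. The matrix $R_{12}(-\eta)$ is proportional to the
antisymmetrizer. By (\ref{YB}), the symmetric subspace of the sites $1,2$ is then
invariant under $R_{02}(u-\xi_2)R_{01}(u-\xi_1)$. On the one-dimensional quotient
this product acts, according to (\ref{R}), as
$$-R(\xi_1-u)R(u-\xi_1)=\psi(u).$$
At $u=\xi_1$ it equals $\theta(\eta)P_{01}R_{12}(-\eta)$ and annihilates the
symmetric subspace. A trace containing $\bt(\xi_1)$ or $\bs(\xi_1)$ therefore
reduces to the trace over the quotient. This is the first equality in (\ref{rec}).

Turning to $\cB$, define the divided difference $\dot f$ by
$f_1=\bar f_2+\varepsilon\dot f$. The first two quadrics in (\ref{quad}) are
$$q_1=t_1\bar t_1-\varepsilon\delta_1,\qquad q_2=t_2\bar t_2-\varepsilon\delta_2,$$
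where $\delta_1$, $\delta_2$ are holomorphic and nonzero. They acquire a common
factor at $\varepsilon=0$, so we replace $q_1$ by
$$q^\flat=\frac{t_2q_1-\bar t_1q_2}{\varepsilon}=t_2\,\dot t\;\bar t_1-\delta_1t_2+\delta_2\bar t_1.$$
For $\varepsilon\neq0$ the new system has the same solutions as the old one. Its
jacobian at a solution is $t_2G_t/\varepsilon=\delta_2G_t/\bar t_2$.

The new system has finitely many solutions at $\varepsilon=0$ as well. If $t_2=0$,
then $\bar t_1=0$, and we are back to the shorter chain. Otherwise $t$ lies in the
hyperplane $\bar t_2=0$. A solution at infinity in this hyperplane would satisfy
$t_2\dot t\,\bar t_1=0$ and $t_k\bar t_k=0$ for $k\geq3$. It would again have $L$
zeros with the sum $\sum_j\xi_j-k\eta$, which (\ref{zeros}) excludes.

The solutions remain bounded as $\varepsilon\to0$, because they are eigenvalues of
holomorphic matrices. By (a), the functional
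$$\cR[F]=\sum_t\frac{\bar t_2\,F(t)}{G_t}=\delta_2\,\Res_{(q^\flat,q_2,\ldots,q_L)}[F]$$
is therefore holomorphic at $\varepsilon=0$. At this point $t_1=\bar t_2$ and
$q_2=t_1t_2$, while $q^\flat\equiv\delta_2\bar t_1$ modulo $t_2$. Applying (b) twice,
we obtain
\be\label{loc}
\cR[t_1F]=\Res_{(\bar t_1,t_2,q_3,\ldots,q_L)}[F]=\sum_{t=\psi\tilde t}\frac{F(t)}{G^\circ_t}.
\ee
Here $G_t^\circ$ is the determinant $G_t$ with its first two rows replaced by
$\bar f_1$ and $f_2$. The same formulas hold for $s$.

It remains to examine $D$. From (\ref{rows}) we find
\begin{align*}
r_2\wedge r_1'&=\bar s_2s_1\,g_2\wedge\bar g_1+t_2s_1\,\bar f_2\wedge\bar g_1
-\bar t_1\bar s_2\,g_2\wedge f_1-\varepsilon\,t_2\bar t_1\,\bar f_2\wedge\dot f,\\
r_1\wedge r_2'&=\bar t_2t_1\,f_2\wedge\bar f_1+s_2t_1\,\bar f_1\wedge\bar g_2
-\bar s_1\bar t_2\,g_1\wedge f_2+\varepsilon\,s_2\bar s_1\,\dot g\wedge\bar g_2.
\end{align*}
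On the solutions we have $\varepsilon=\bar s_2s_2/\delta_2$ and
$s_1=\bar s_2(1+s_2\dot s/\delta_2)$, and likewise with $t$ in place of $s$. Hence
\be\label{wedge}
r_2\wedge r_1'=\bar s_2\,(s_1\,g_2\wedge\bar g_1+\Omega),\qquad
r_1\wedge r_2'=\bar t_2\,(t_1\,f_2\wedge\bar f_1+\Omega').
\ee
The forms $\Omega$, $\Omega'$ are polynomial in $t,s$ and holomorphic in the
parameters. Moreover, $\Omega$ vanishes when $\bar t_1=t_2=0$, and $\Omega'$ vanishes
when $\bar s_1=s_2=0$.

Thus $D=\bar t_2\bar s_2\,D'$ on the solutions, where $D'$ is the polynomial obtained
by omitting the two prefactors in (\ref{wedge}). It follows that
$\cB[F]=(\cR\otimes\cR)[FD']$, which is holomorphic at $\varepsilon=0$.

Now let $\varepsilon=0$ and let $F$ be divisible by $t_1$. By (\ref{loc}), the first
functional $\cR$ restricts $t$ to the points $\psi\tilde t$. There $\Omega=0$, so $D'$
becomes divisible by $s_1$. The second functional then restricts $s$ to the points
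$\psi\tilde s$, where $\Omega'=0$. We arrive at
$$\cB[F]=\sum_{t=\psi\tilde t,\;s=\psi\tilde s}F(t,s)\,\frac{D^\circ(t,s)}{G_t^\circ G_s^\circ},$$
where $D^\circ$ is $D$ with the rows $r_1,r_2,r_1',r_2'$ replaced by
$\bar f_1,f_2,\bar g_1,g_2$.

Choose in each $\cH_\alpha$ a basis consisting of two vectors dual to $\bar f_1,f_2$
and a basis of $\psi\tilde\cH_\alpha$. The three determinants then reduce to those of
the shorter chain, with the rows labelled by $k$ multiplied by
$\psi(\xi_k)\psi(\xi_k-\eta)$. These factors cancel in the ratio, which becomes
$\tilde W(\tilde t,\tilde s)$. If $F$ is divisible by $s_1$, we take the two residues
in the opposite order. This proves (\ref{rec}).

\section{Dependence on inhomogeneities}
Since the products (\ref{Pi}) form a basis, the equality $\cA=\cB$ amounts to the
vanishing of all the functions
$$E_{IJ}=(\cA-\cB)\bigl[\Pi_I(t)\,\Pi_J(s)\bigr].$$
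We regard $E_{IJ}$ as a function of one variable $\xi_k$, the other parameters being
generic. It has three properties.

\emph{Quasiperiodicity.} A shift of $\xi_k$ by a period conjugates
$T(u)/\varphi(u+\eta/2)$ by a Pauli matrix at the site $k$. The normalized eigenvalues
$t(u)/\varphi(u+\eta/2)$, $s(u)/\varphi(u+\eta/2)$ and the traces $\Tr P_tP_s$ are thus
unchanged. So is $W$, because the functions in all columns of $A_t,B_t,A_s,B_s$ are
multiplied by the same exponential. Now write
$$\Pi_I(t)=\prod_{i\in I}\frac{t(\xi_i)}{\varphi(\xi_i+\frac\eta2)}\;
\prod_{i,j\in I}\frac{\theta(\xi_i-\xi_j+\frac\eta2)}{\theta(\xi_i-\xi_j+\eta)}
\prod_{i\in I,\,j\notin I}\theta(\xi_i-\xi_j+\tfrac\eta2).$$
The middle factor is doubly periodic. Therefore the ratio
\be\label{ratio}
E_{IJ}\Big/\Bigl(\prod_{i\in I,\,j\notin I}\theta(\xi_i-\xi_j+\tfrac\eta2)
\prod_{i\in J,\,j\notin J}\theta(\xi_i-\xi_j+\tfrac\eta2)\Bigr)
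\ee
has type $x$ in $\xi_k$ for $k\in I\setminus J$, type $y$ for $k\in J\setminus I$, and
type $z$ for $k\in I\cap J$.

\emph{Absence of poles.} We have seen that both functionals are holomorphic, so a
pole could only come from the denominator of (\ref{Pi}). In the notation of
Section~4, this denominator has a simple zero at $\varepsilon=0$ when $1,2\in I$. But
the numerator then contains $t_1t_2$, which equals
$\varepsilon(\delta_2+t_2\dot t)$ on the solutions. The same applies to $J$. Hence
$E_{IJ}$ is entire in $\xi_k$.

\emph{Zeros.} If $1\in I$ and $2\notin I$, then $\Pi_I(t)$ is divisible by $t_1$ at
$\varepsilon=0$. By (\ref{rec}) and the induction hypothesis,
\be\label{van}
E_{IJ}\big|_{\xi_i=\xi_j-\eta}=0\qquad\text{if}\quad i\in I,\ j\notin I\quad\text{or}\quad i\in J,\ j\notin J.
\ee

Suppose first that $I\neq J$, say $k\in I\setminus J$; the other case is symmetric.
If $E_{IJ}\not\equiv0$, then by (\ref{ratio}) it has exactly $L-|I|+|J|$ zeros in
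$\xi_k$. All of them are given by (\ref{van}): they are $\xi_j-\eta$ with $j\notin I$
and $\xi_i+\eta$ with $i\in J$. The rule (\ref{zeros}) now requires
$$(|I|+|J|-L)\,\eta/2\equiv\omega_x\pmod\Lambda,$$
which is false for generic $\eta$. Thus $E_{IJ}=0$ whenever $I\neq J$.

Next let $I=J\neq\emptyset$ and $k\in I$. For each $j\notin I$ there is a zero at
$\xi_k=\xi_j-\eta$. There is also a zero at $\xi_k=\xi_j$. Indeed, at this point
$\Pi_I(s)=\Pi_{I'}(s)$, where $I'$ is obtained from $I$ by replacing $k$ with $j$, and
so $E_{II}=E_{II'}=0$. We have again found as many zeros as (\ref{ratio}) allows,
namely $2(L-|I|)$. This time (\ref{zeros}) would give $0\equiv\omega_z$. Hence
$E_{II}=0$.

The remaining case $I=J=\emptyset$ is (\ref{norm}). This completes the proof of
(\ref{main}).

For odd $L$ the result also covers the untwisted chain. The shifts of theta
functions by $\tau/2$ give, with a constant $C$,
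$$R_{01}(u;\eta+\tau)=Ce^{-i\pi u}X_0R_{01}(u;\eta)X_1=Ce^{-i\pi u}X_1R_{01}(u;\eta)X_0.$$
Use the first form on odd sites and the second on even sites. After conjugation by
$X_2X_4\cdots X_{L-1}$, the families $\bt$, $\bs$ taken at $\eta+\tau$ become
$$m(u)\,\bigl(\tr_0T(u)\bigr)\,X_1\cdots X_L,\qquad -i\,m(u)\,\bigl(\tr_0Z_0T(u)\bigr)\,X_1\cdots X_L,$$
where $m(u)$ is a scalar exponential. In a product of two members of either family,
the operator $X_1\cdots X_L$ and the factor $-i$ disappear.

Assume that the parameters with $\eta+\tau$ are admissible and give simple spectra.
A pair of opposite eigenvalues of $\bt$ then corresponds to a doubly degenerate
level $t$ of $\tr_0T(u)$. A pair of opposite eigenvalues of $\bs$ corresponds to a
pair $\pm s$ for $\tr_0Z_0T(u)$, exchanged by $X_1\cdots X_L$. The factor $m(u)$ and
the shift of $\eta$ conjugate $\Gamma_t$ and $\Gamma_s$ by the same matrix, and $W$ is
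even in each argument. The rank two projector onto the level $t$ therefore satisfies
$\Tr P_tP_s=2W(t,s)$, where $W$ is built from the spaces of theta functions
containing $t$ and $s$.

\section{Spin matrix elements}
We return to the model (\ref{H}), with $L=2N$. Outside an algebraic hypersurface,
the weights $a,b,c,d$ admit Baxter's parametrization $V=\rho PR(v)$ with complex
$\rho,v,\eta,\tau$ \cite[Chapter~10]{Baxter}. As in the light-cone approach of
\cite{DdV}, we choose
\be\label{stag}
\xi_1=\xi_3=\ldots=v,\qquad\xi_2=\xi_4=\ldots=0.
\ee
The column $[\Phi]$ now consists of the first $N$ Taylor coefficients of $\Phi$ at
each of the points $0$ and $v$.

Before using (\ref{main}), we must check that both spectra are still simple for
generic $v,\eta,\tau$. It suffices to do this at one admissible point, and we take
$v=0$, $\eta=\frac12$ with imaginary $\tau$. For $f,g$ in the same space $\cH_x$ or
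$\cH_y$, the function
$$\Phi(u)=f(u)g(u-\tfrac12)+g(u)f(u-\tfrac12)$$
has the multipliers of $\theta_1^{2L}$ and satisfies
$\Phi(u+\frac12)=(-1)^{L+1}\Phi(u)$. Any entire function with these two properties and
with $[\Phi]=0$ vanishes identically. Indeed, $\Phi/(\theta_1\theta_2)^L$ is then entire
and bounded, and it changes sign under $u\to u+\frac12$.

Applying this remark to the difference of the two sides, we see that (\ref{quad})
implies
$$t(u)\,t(u-\tfrac12)=\theta_1^{2L}(u)-(-1)^L\theta_2^{2L}(u).$$
The critical values of $\theta_1^2/\theta_2^2$ are $0$, $\infty$ and
$-(\theta_4(0)/\theta_3(0))^{\pm2}$, and none of them has modulus one. So the right
hand side has simple zeros, and $t(u)$ has no common zeros with $t(u-\frac12)$.

If $f$ lies in the kernel of $A_t+B_t$, the same remark gives
$t(u)f(u-\frac12)=-f(u)t(u-\frac12)$. Then $f/t$ is an entire elliptic function, hence
a constant, and this constant must be zero. Thus $G_t\neq0$, and similarly
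$G_s\neq0$.

The exceptional weights consequently lie in a countable union of complex
submanifolds of positive codimension. They form a set of measure zero among real
$(K_x,K_y,K_4)$, and we exclude them from now on.

Let $S_0$ be the cyclic shift $j\to j+1$ of the arrows, and put $S_x=X_1S_0$,
$S_y=Y_1S_0$. For the choice (\ref{stag}), every second factor of $T(v)$ and of $T(0)$
is proportional to a permutation. With $\zeta=\theta(\eta+v)\theta(\eta-v)$ this gives
$$\bt(v)=\bigl(\theta(\eta)/\rho\bigr)^N\,S_xU_{\rm even},\qquad
\bt(0)=\bigl(\theta(\eta)\rho\zeta\bigr)^N\,U_{\rm even}^{-1}S_x.$$
The same formulas hold for $\bs$ with $S_y$. By (\ref{U1}),
$U_{\rm odd}=S_x^{-1}U_{\rm even}S_x$ in the even sector and
$U_{\rm odd}=S_y^{-1}U_{\rm even}S_y$ in the odd one. The eigenvalues of $\cT$ in the
two sectors are therefore
\be\label{lam}
\lambda_t=(\rho^2\zeta)^N\,\frac{t(v)}{t(0)},\qquad\lambda_s=(\rho^2\zeta)^N\,\frac{s(v)}{s(0)}.
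\ee

The operator $\mathbf{Z}$ anticommutes with $\bt(u)$ and $\bs(u)$. An eigenstate of
the spin model is thus labelled by a pair $\pm t$ or $\pm s$, and it has the rank one
projector $\frac12(1+\mathbf{Z})(P_t+P_{-t})$ or $\frac12(1+\mathbf{Z})(P_s+P_{-s})$.
These states form a complete basis. From now on we denote them by $|t\rangle$ and
$|s\rangle$, and the dual basis by $\langle t|$ and $\langle s|$.

The spin in the row $r_y$ is $\hat\sigma(0,r_y)=\nu_1z_1\cdots z_{2r_y}$, and
$$Z_1\cdots Z_{2r_y}=(-1)^{r_y}S_x^{2r_y}S_y^{-2r_y}.$$
The operators $S_x^2$ and $S_y^2$ equal $\bt(v)\bt(0)$ and $\bs(v)\bs(0)$ divided by the
same constant. Hence
$$\langle t|\hat\sigma(0,r_y)|s\rangle=p^{\,r_y}\langle t|\hat\sigma(0,0)|s\rangle,\qquad
p=-\frac{t(v)\,t(0)}{s(v)\,s(0)},$$
while the reversed matrix element acquires the factor $p^{-r_y}$. Taking $r_y=N$, we
see that $\mathbf{Z}$ may be replaced by $p^N$ between $P_{\pm t}$ and $P_{\pm s}$.
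Moreover $p^N=\pm1$, since $S_x^{2L}=S_y^{2L}=1$.

The four traces $\Tr P_{\pm t}P_{\pm s}$ are all equal to $W(t,s)$. \emph{For every
$N$, for almost all $K_x,K_y,K_4$ and for any two eigenstates of opposite parity, we
thus obtain}
\be\label{FF}
\langle t|\hat\sigma(0,0)|s\rangle\,\langle s|\hat\sigma(0,0)|t\rangle
=2\,(1+p^N)\;\frac{\det(1+\Gamma_t\Gamma_s)}{\det(1+\Gamma_t)\,\det(1+\Gamma_s)}.
\ee
The determinants have size $2N$. Matrix elements between states of the same parity
vanish.

\section{Magnetic susceptibility}
The formula (\ref{FF}) determines the two-point function. On the torus, for
$0\leq r_x\leq M$,
\be\label{torus}
\langle\sigma(0,0)\sigma(r_x,r_y)\rangle=
\frac{4\sum\limits_{t,s:\;p^N=1}W(t,s)\left(p^{-r_y}\lambda_s^{r_x}\lambda_t^{M-r_x}
+p^{\,r_y}\lambda_t^{r_x}\lambda_s^{M-r_x}\right)}{\sum_t\lambda_t^M+\sum_s\lambda_s^M}.
\ee
Here and below, each pair $\pm t$ or $\pm s$ is counted once.

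All entries of $\cT$ in the spin basis are positive. Its eigenvalue of largest
modulus is therefore unique and belongs to an even state $t_*$. Letting
$M\to\infty$, we find on the cylinder
$$\langle\sigma(0,0)\sigma(r_x,r_y)\rangle=4\sum_{s:\;p^N=1}W(t_*,s)\,p^{-r_y}
\left(\frac{\lambda_s}{\lambda_{t_*}}\right)^{r_x},\qquad r_x\geq0.$$
Summation over $r_y$ selects the states with $p=1$, and the sum over $r_x$ is
geometric. The zero-field susceptibility of the spins $\sigma$ is thus
$$\beta^{-1}\chi=\sum_{r_x=-\infty}^{\infty}\sum_{r_y=0}^{N-1}\langle\sigma(0,0)\sigma(r_x,r_y)\rangle
=4N\sum_{s:\;p=1}W(t_*,s)\;\frac{\lambda_{t_*}+\lambda_s}{\lambda_{t_*}-\lambda_s}.$$

The left hand side of (\ref{torus}) is analytic in the real couplings, so its values
at the excluded couplings are limits of the right hand side. This applies in
particular to $K_4=0$, where $\eta\equiv\omega_y$ and (\ref{adm}) fails. There $\cT$ is
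a tensor product of two Ising transfer matrices, and (\ref{torus}) tends to the Ising
correlation function on the torus. Likewise, the sum of (\ref{FF}) over the levels
that merge at $K_4=0$ tends to the corresponding sum of the squared form factors of
\cite{BL}.

\section{Discussion}
The interaction $K_4$ destroys the free-fermion structure on which the product
formula of \cite{BL} is based. Nevertheless, a squared form factor remains an
explicit function of the two eigenvalues. For $\xi_j=0$, the formula (\ref{main})
also gives the transition probabilities between two twisted XYZ chains that differ
by the signs of $J_x$ and $J_y$ on one bond.

Two questions are left open. The first concerns the boundary conditions. If both
lattices in (\ref{H}) are periodic, one meets the untwisted chain of even length. The
analog of the second condition in (\ref{adm}) then fails at $k=L/2$ for every $\eta$,
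and our proof does not apply. The second concerns phases. Like the formula of
\cite{BL}, the expression (\ref{FF}) gives squared matrix elements, whereas
multipoint correlation functions also require their relative phases.

\end{document}
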